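# Lower Bounds for Streaming Recognition and PEG Parsing of Unambiguous Context-Free Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A streaming recognizer reads a word from left to right and reports for every prefix whether it belongs to a fixed language. We prove unconditionally that some context-free languages have no linear-time streaming recognizer on a word RAM. For an explicit unambiguous grammar the total time is $\Omega(n\log n/(\log\log n)^2)$, even with randomization and $n^{1-\delta}$ symbols of lookahead. For every $\varepsilon>0$, some unambiguous *linear* grammar requires time $\Omega(n\log^{1-\varepsilon}n)$. All these grammars can be parsed offline in linear time.

We also prove an entropy inequality that holds for every language with a parsing expression grammar (PEG). It implies that no PEG recognizes a certain binary language generated by an unambiguous linear grammar with two nonterminals.

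## 1 Introduction

Tools for stream processing obtain linear running time by restricting their grammars. Rasmussen's dissertation [21] develops streaming parsers for regular grammars and for PEGs [8]. It sets general context-free grammars (CFGs) aside on the grounds that they cannot be parsed in linear time. It infers that some context-free language has no PEG, and notes that no example was known. The source of both claims is Lee's theorem [16]. That theorem is a reduction from Boolean matrix multiplication, however, and gives no unconditional lower bound.

Kim and Park [13] recently proved the second claim, using a linear language that encodes a hard data structure problem. Their argument excludes a constant worst-case time per symbol. It leaves open whether every context-free language can be streamed in linear *total* time, perhaps with the help of buffering. Such lower bounds have long been known for Turing machines [10, 22], but their proofs rely on the cost of moving a tape head. One may also hope that the difficulty lies in ambiguity, and that every unambiguous CFG has a linear-time streaming recognizer or an equivalent PEG.

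We answer all of these questions negatively. For PEGs the counterexample is the *mirror grammar*, with start symbol $E$:

$$
\begin{aligned}
E&\to 0E0\mid 0E1\mid 1E0\mid 1O1\mid\varepsilon,\\
O&\to 0O0\mid 0O1\mid 1O0\mid 1E1 .
\end{aligned}
$$

A word of even length is generated if, when it is folded in the middle, a $1$ meets a $1$ an even number of times. The grammar is unambiguous, since the first and last letters determine the rule.

### 1.1 Contributions

1. We give an unambiguous CFG for which streaming recognition with word size $w\ge\log n$ and lookahead $\Delta$ takes time
$$\Omega\!\left(\frac{n\log(n/(\Delta+1))}{\log^2 w}\right)$$
(Theorem 4.3). The bound holds in the cell-probe model, with error $1/3$ for each prefix. We know of no published superlinear bound on the total time of online context-free recognition with random access. For $w=\Theta(\log n)$ the bound remains superlinear up to lookahead $n/2^{\omega((\log\log n)^2)}$.

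2. We obtain a nearly equal bound for grammars that are both unambiguous and linear (Theorem 4.4).

3. We give a general necessary condition for a language to have a PEG (Theorem 5.1), and show that the mirror language violates it (Theorem 5.4).

### 1.2 Overview of paper

Section 2 defines the model. Section 3 proves a lower bound for an auxiliary problem on bit streams, and Section 4 embeds this problem in grammars. Section 5 treats PEGs and can be read independently of Sections 3 and 4. Section 6 discusses related work, the origins of the techniques and the limits of the results.

## 2 Preliminaries

Logarithms are to base 2, $[k]=\{1,\dots,k\}$, and $u^R$ is the reversal of $u$. A CFG is *linear* if each right-hand side has at most one nonterminal. It is *unambiguous* if each word has at most one parse tree. We use the estimate $\sum_{i\le s}\binom zi\le(ez/s)^s$ for $1\le s\le z$.

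Our model is Yao's cell-probe model [24].

**Definition 1 (Streaming algorithm).** A deterministic *streaming algorithm* with word size $w$ has a memory of $2^w$ cells of $w$ bits, with arbitrary fixed initial contents. In step $i$ it receives $i$ and the $i$-th input item, makes adaptively chosen *probes*, and may emit output. A probe reads one cell and may overwrite it. Computation is free, but only the memory survives between steps. The algorithm may depend on the input length. A randomized algorithm is a distribution over deterministic ones.

**Definition 2 (Streaming recognizer).** Let $0\le\Delta<n$. A *streaming recognizer* for $L$ with *lookahead* $\Delta$ is a randomized streaming algorithm on words $\sigma_1\cdots\sigma_n$. For every $i\le n-\Delta$ it emits, in one of the steps $i,\dots,i+\Delta$, a *verdict* labeled $i$ on whether $\sigma_1\cdots\sigma_i\in L$. On every input, each verdict is wrong with probability at most $1/3$. The *time* of the recognizer is $n$ plus its expected number of probes on the worst input.

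A word RAM can save its registers between steps at constant cost. Lower bounds in this model therefore apply to word RAMs with any instruction set and any precomputed tables that fit in memory.

## 3 Filters

**Proviso.** In Sections 3 and 4 we put
$$k=\lceil1000\log w\rceil,\qquad \beta=w^2,$$
and assume that $w$ is large enough for $3k\le w$ to hold. The *window* $W$ is a positive integer with $\log W\le w$.

**Definition 3 (Filter).** A *kernel* $v$ consists of vectors $v[a,i]\in\mathbb F_2^k$ for $a\in\{0,1\}^k$ and $i\in[W]$. The input of its *filter* consists of $N$ *rounds*. Round $t$ supplies an *address* $a_t\in\{0,1\}^k$ and a *data bit* $x_t$. Its result is
$$y_t=\sum_{i=1}^{W}x_{t-i}\,v[a_t,i]\in\mathbb F_2^k,$$
where $x_t=0$ for $t\le0$.

A streaming algorithm for the filter takes one step per round. With lookahead $D$, it must emit each bit of $y_t$, for $t\le N-D$, in one of the rounds $t,\dots,t+D$. Each bit may be wrong with probability at most $1/3$.

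A round is described by only $O(\log w)$ bits. We show that an average round nevertheless costs $\Omega(1)$ probes on each of about $\log(W/(D+1))/\log\beta$ time scales.

### 3.1 Generic kernels

A *scale* is an integer $s\ge1$ with $(\beta+1)s\le W$. For $j\in[s]$, an address $a$ and $\xi\in\mathbb F_2^{\beta s}$, define
$$\Phi_{j,a}(\xi)=\sum_{i=0}^{\beta s-1}\xi_i\,v[a,j+i].$$
If $\xi_i=x_{t-i}$ and $a_{t+j}=a$, this is the contribution of these data bits to $y_{t+j}$.

**Definition 4 (Generic kernel).** A kernel is *generic* if the following holds for every scale $s$ and every set $Q\subseteq[s]\times\{0,1\}^k$ with $|Q|\le ws$. The $k|Q|$ coordinates of the maps $\Phi_{j,a}$, $(j,a)\in Q$, are linearly independent forms in $\xi$.

**Lemma 3.1 (Existence).** *There is a generic kernel.*

*Proof.* Choose $v$ uniformly at random and fix $s$. A linear dependency is given by a nonempty set of at most $ws$ triples $(j,a,c)$, with distinct pairs $(j,a)$ and $c\in\mathbb F_2^k\setminus\{0\}$, such that
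$$\sum_{(j,a,c)}\langle c,\,v[a,j+i]\rangle=0\qquad\text{for }i=0,\dots,\beta s-1 .$$
There are at most $s4^k$ triples, and hence at most $(e4^k/w)^{ws}\le2^{2kws}$ candidate sets.

Fix a candidate and a triple $(j^*,a^*,c^*)$ in it with $j^*$ maximal. Equation $i$ involves $v[a^*,j^*+i]$ with a nonzero coefficient, and no earlier equation involves this vector. All the equations therefore hold with probability $2^{-\beta s}\le2^{-3kws}$. Thus $v$ fails to be generic with probability at most $\sum_{s\ge1}2^{-kws}<1$. ∎

Fix a generic kernel. For a scale $s$ and a sequence $\alpha$ of $2s$ addresses, let
$$\Phi(\xi,\alpha)=\bigl(\Phi_{j,\alpha_j}(\xi)\bigr)_{j\in[s]}\in\mathbb F_2^{ks}.$$
The last $s$ addresses will serve as lookahead. Let $g$ be any function from address sequences to $\mathbb F_2^{ks}$. Write $q_g(\xi)$ for the probability, over uniform $\alpha$, that $g(\alpha)$ and $\Phi(\xi,\alpha)$ differ in at most $0.4ks$ bits.

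**Lemma 3.2 (Prediction).** *For every $g$ and uniform $\xi$, we have $\mathbb E\,[q_g(\xi)^w]\le2w^{-8ws}$.*

*Proof.* The left side is the probability that $g$ is this close on each of $w$ independent sequences $\alpha^1,\dots,\alpha^w$, with a common random $\xi$.

Call $(h,j)\in[w]\times[s]$ *stale* if $\alpha^h_j=\alpha^{h'}_j$ for some $h'<h$, and *fresh* otherwise. Given all earlier addresses, a pair is stale with probability at most $w2^{-k}\le w^{-999}$. So at least $ws/10$ pairs are stale with probability at most $2^{ws}w^{-99ws}\le w^{-8ws}$.

Now fix sequences with fewer stale pairs. This fixes all predictions. By genericity, the $f\ge0.9kws$ true bits belonging to fresh pairs are uniform and independent. Success requires at most $0.4kws\le4f/9$ of them to be mispredicted. By Hoeffding's inequality this has probability at most
$$e^{-f/162}\le e^{-kws/180}\le w^{-8ws}. \qquad ∎$$

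### 3.2 One scale

A *cut* is an integer $t$ with $W\le t\le N-W$. For a cut $t$ and a scale $s\ge D$, consider the intervals of rounds
$$I=(t-\beta s,\;t],\qquad J=(t,\;t+2s].$$
Let $Z_{t,s}$ be the set of cells probed during $I$. Let $U_{t,s}\subseteq Z_{t,s}$ consist of those also probed during $J$. The answers for $y_{t+1},\dots,y_{t+s}$ are all emitted during $J$.

**Lemma 3.3 (Transfer).** *Run a deterministic streaming algorithm with lookahead $D$ on a uniformly random input. With probability at most $1/w$, all of the following hold:*

1. *$|Z_{t,s}|\le w^4s$;*
2. *$|U_{t,s}|\le s$;*
3. *at most $0.4ks$ bits of $y_{t+1},\dots,y_{t+s}$ are answered wrongly.*

*Proof.* Condition on the whole input except the data bits $\xi_i=x_{t-i}$ of $I$ and the addresses $\alpha_j=a_{t+j}$ of $J$. The memory $M$ at the start of $I$ is now fixed. The set $Z_{t,s}$ and the memory at the end of $I$ depend only on $\xi$. Moreover,
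$$(y_{t+1},\dots,y_{t+s})=\Phi(\xi,\alpha)+c(\alpha)$$
for a fixed function $c$.

A *patch* assigns values to at most $s$ cells. There are at most $(2^{2w}+1)^s\le2^{3ws}$ patches. For a patch $\mu$, define $g_\mu(\alpha)$ as follows. Overwrite $M$ with $\mu$ and run the rounds of $J$. Collect the answers for $y_{t+1},\dots,y_{t+s}$, using $0$ for any undefined bit, and subtract $c(\alpha)$.

Fix $\xi$ satisfying (1). At most $(ew^4)^s$ subsets $U\subseteq Z_{t,s}$ have size at most $s$. Each determines a patch $\mu_U$, which records the true contents of $U$ at the end of $I$.

Suppose that $U_{t,s}=U$ for some $\alpha$. Then the true run of $J$ probes only cells in $U$ or outside $Z_{t,s}$. At the start of $J$, the true and patched memories agree on these cells. By induction on probes, the two runs coincide. Consequently,
$$\Pr_\alpha[\text{(2) and (3)}]\le(ew^4)^s\max_\mu q_{g_\mu}(\xi).$$
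By Jensen's inequality and Lemma 3.2,
$$\mathbb E\max_\mu q_{g_\mu}(\xi)\le\Bigl(\sum_\mu\mathbb E\,[q_{g_\mu}(\xi)^w]\Bigr)^{1/w}\le2\cdot8^s\,w^{-8s}.$$
The probability in the lemma is therefore at most $(16e/w^4)^s\le1/w$. ∎

### 3.3 All scales

**Theorem 3.4 (Filter lower bound).** *Let $N\ge4W$ and $r=\lfloor\log(W/(2D+2))/\log\beta\rfloor$. Every algorithm with lookahead $D$ for the filter of a generic kernel makes at least $Nr/84$ probes in expectation on a uniformly random input.*

*Proof.* Let $T$ be the expected number of probes. Since $r\le w$, we may assume $r\ge1$ and $T\le wN$. We use the $r$ numbers $s=(D+1)\beta^i$ with $0\le i<r$. They are scales, because $(\beta+1)s\le2(D+1)\beta^r\le W$.

Fix one of these scales and choose a uniformly random cut. There are at least $N/2$ cuts, and each round lies in $I$ for at most $\beta s$ of them. Hence $\mathbb E|Z_{t,s}|\le2w^3s$, and condition (1) of Lemma 3.3 fails with probability at most $2/w$. The expected number of wrong bits is at most $ks/3$, so (3) fails with probability at most $5/6$.

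By the lemma, (2) then fails with probability at least $1/6-3/w\ge1/7$. Summing over cuts and scales gives
$$\mathbb E\sum_s\sum_t\frac{|U_{t,s}|}{s}\ \ge\ \frac{Nr}{14}.\tag{3.1}$$

For each cell of $U_{t,s}$, charge $1/s$ to its first probe in $J$. Consider a probe made $\gamma$ rounds after the preceding probe of the same cell. It is charged at scale $s$ only if $\gamma<(\beta+2)s$, and then by at most $\min(\gamma,2s)$ cuts.

The scales $s\ge\gamma$ charge it at most $\sum\gamma/s\le2$ in total. At most two scales satisfy $\gamma/(\beta+2)<s<\gamma$, and each charges it at most $2$. The left side of (3.1) is thus at most $6T$. ∎

## 4 Hard Grammars

We write the kernel at the beginning of the input word, so that one fixed grammar serves for all kernels.

**Definition 5 (Hosting).** A language $L\subseteq\Sigma^*$ *hosts filters with round length* $\rho$, where $k<\rho\le2^k$, if the following holds. For every window $W$ and kernel $v$ there are a word $u$ with $|u|\le8^kW$ and a map $\operatorname{enc}:\{0,1\}^k\times\{0,1\}\to\Sigma^\rho$. For every filter input, round $t$ and $b\in[k]$, the word
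$$u\operatorname{enc}(a_1,x_1)\cdots\operatorname{enc}(a_t,x_t),$$
with its last $k-b$ letters removed, belongs to $L$ exactly when bit $b$ of $y_t$ is $1$.

**Lemma 4.1 (Reduction).** *Let $w\ge\log n$, and let $L$ host filters with round length $\rho$. Every streaming recognizer for $L$ with lookahead $\Delta$ takes time*
$$\Omega\!\left(\frac{n\log(n/(\Delta+1))}{\rho\log w}\right).$$

*Proof.* Put $\lambda=\log(n/(\Delta+1))$. If $\lambda\le10k$, the claim holds because the time is at least $n$. Otherwise take
$$W=\lfloor n/(2\cdot8^k)\rfloor,\qquad N=\lfloor n/(2\rho)\rfloor\ge4W,$$
and a generic kernel. The word $u$ followed by $N$ encoded rounds has length at most $n$. Pad it to length $n$.

We obtain a filter algorithm with lookahead $D=\Delta$. Its initial memory is that of the recognizer after reading $u$, and each of its rounds simulates $\rho$ steps. In Theorem 3.4 we then have
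$$r\ge\frac{\lambda-3k-3}{2\log w}-1\ge\frac{\lambda}{4\log w}.$$
Since $N\ge n/(4\rho)$, the bound follows. ∎

In the theorems below we may assume that $w$ is large. Indeed, if $w\ge\log n$ is bounded then so is $n$, and the claims are trivial.

### 4.1 Parity rules

Let $\Sigma$ contain $0$, $1$ and a terminator $\dashv$. Both of our constructions include the following rules, for all $c\in\{0,1\}$ and $\sigma\in\Sigma$:
$$P_c\to0\,P_c\,\sigma\mid1\,P_c\,0\mid1\,P_{1-c}\,1,\qquad P_0\to{\dashv}\,R,\qquad R\to\sigma R\mid\varepsilon .$$

**Lemma 4.2 (Parity).** *These rules are unambiguous. Let $m\in\{0,1\}^h$, and let $\sigma_1,\dots,\sigma_h$ be letters such that $\sigma_i$ is a bit whenever $m_i=1$. For every $z\in\Sigma^*$, the nonterminal $P_c$ derives $m\,{\dashv}\,z\,\sigma_h\cdots\sigma_1$ if and only if $\sum_{i:m_i=1}\sigma_i\equiv c\pmod2$.*

*Proof.* The first and last letters of a word determine the rule to be applied. The second claim follows by induction on $h$. ∎

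Our encodings have the form
$$\operatorname{enc}(a,x)=x\,\operatorname{code}(a)\,\tau^k,$$
where $\tau$ is a single letter. The word $u$ consists of a *dictionary* followed by $0^{W\rho}$. For every address $a$ and $b\in[k]$, the dictionary contains the *mask*
$$m_{a,b}=0^{\rho-1}\,v[a,1]_b\;\;0^{\rho-1}\,v[a,2]_b\;\cdots\;0^{\rho-1}\,v[a,W]_b .$$

Put $z_t=0^{W\rho}\operatorname{enc}(a_1,x_1)\cdots\operatorname{enc}(a_{t-1},x_{t-1})$. For $i\in[W]$, the $i\rho$-th letter from the end of $z_t$ is $x_{t-i}$. By Lemma 4.2, for every word $z$,
$$P_1\text{ derives }m_{a_t,b}\,{\dashv}\,z\,z_t\iff\text{bit }b\text{ of }y_t\text{ is }1.\tag{4.1}$$

It remains to use the suffix $x_t\operatorname{code}(a_t)\tau^b$ to skip to the right mask. Guessing a labeled dictionary entry would be ambiguous on words with repeated labels. We therefore locate entries by position.

### 4.2 An unambiguous grammar

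The grammar $G_{\rm tree}$ has alphabet $\{0,1,\dashv,\bullet,\triangleleft,\triangleright\}$ and start symbol $S$. It consists of the parity rules and
$$
\begin{aligned}
S&\to{\bullet}\,S\,{\triangleleft}\ \mid\ {\bullet}\,T\,S\,{\triangleright}\ \mid\ P_1\,0\ \mid\ P_1\,1,\\
T&\to{\bullet}\,T\,T\mid V,\\
V&\to0V\mid1V\mid{\dashv}.
\end{aligned}
$$
Here $T$ generates binary trees in prefix notation. The nonterminal $S$ descends such a tree, taking its directions from the right end of the word.

**Theorem 4.3 (Streaming lower bound).** *The grammar $G_{\rm tree}$ is unambiguous. Every streaming recognizer for its language with word size $w\ge\log n$ and lookahead $\Delta$ takes time*
$$\Omega\!\left(\frac{n\log(n/(\Delta+1))}{\log^2w}\right).$$
*For $w=\Theta(\log n)$ and $\Delta\le n^{1-\delta}$, with $\delta>0$ fixed, this is $\Omega(n\log n/(\log\log n)^2)$.*

*Proof.* The rules for $T$ and $V$ are LL(1), and the language of $T$ is prefix-free. The last letter of a word determines the rule for $S$. In the second rule for $S$, prefix-freeness determines the part derived from $T$. Together with Lemma 4.2, this proves unambiguity.

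Write $\hat a$ for the address $a$ with $0,1$ replaced by $\triangleleft,\triangleright$. Let $D_b$ be the prefix notation of the complete tree of depth $k$ whose leaf at path $\hat a$ is $m_{a,b}\,{\dashv}$. Take the dictionary
$${\bullet}\,{\dashv}\ {\bullet}\,D_1\ {\bullet}\,D_2\ \cdots\ {\bullet}\,D_k\ {\dashv},$$
with $\operatorname{code}(a)=\hat a^R\,{\triangleleft}$ and $\tau={\triangleright}$. Then $\rho=2k+2$ and
$$|u|\le3+k2^k(W\rho+2)+W\rho\le8^kW.$$

Consider the word in Definition 5, which ends in $x_t\,\hat a_t^R\,{\triangleleft}\,{\triangleright}^b$. Its derivation is forced. The letters $\triangleright^b$ remove everything before ${\bullet}D_b$, and $\triangleleft$ removes this $\bullet$. The next $k$ letters descend to $m_{a_t,b}$. Finally, $x_t$ passes control to $P_1$.

By (4.1), the language hosts filters with $\rho=O(\log w)$. Apply Lemma 4.1. ∎

### 4.3 Unambiguous linear grammars

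The rules for skipping a subtree are not linear. However, there are only $w^{O(1)}$ addresses. We can therefore afford to write an address as a constant number of unary digits.

For $d\ge2$, the grammar $G_d$ has alphabet $\{0,1,\dashv,\square\}\cup\{c_j,\#_j:0\le j\le d\}$ and start symbol $S$. It consists of the parity rules and, for $0\le j\le d$,
$$
\begin{aligned}
S&\to S\,\square\mid S_j\,c_j\mid P_1\,0\mid P_1\,1,\\
S_j&\to\#_j\,S\mid\sigma\,S_j\qquad(\sigma\ne\#_j).
\end{aligned}
$$
Thus a letter $c_j$ at the right end removes everything up to and including the first $\#_j$.

**Theorem 4.4 (Linear grammars).** *Each $G_d$ is linear and unambiguous. Let $0<\varepsilon<1$ and $d=\lceil2000/\varepsilon\rceil$. Every streaming recognizer for the language of $G_d$ with word size $w\ge\log n$ and lookahead $\Delta$ takes time*
$$\Omega\bigl(n\log(n/(\Delta+1))/w^{\varepsilon}\bigr).$$
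*For $w=\Theta(\log n)$ and $\Delta\le n^{1-\delta}$, this is $\Omega(n\log^{1-\varepsilon}n)$.*

*Proof.* All rules are linear. The last letter determines the rule for $S$, and the first letter determines the rule for $S_j$. Hence $G_d$ is unambiguous.

Let $q=\lceil2^{k/d}\rceil$, and assign distinct digit sequences $(i_1,\dots,i_d)\in\{0,\dots,q-1\}^d$ to the addresses. Put $D_{b,i_1,\dots,i_d}=m_{a,b}\,{\dashv}$ if the digits belong to $a$. For unused digit sequences, use the word $\dashv$. For $j=d,\dots,1$, define
$$D_{b,i_1,\dots,i_{j-1}}=D_{b,i_1,\dots,i_{j-1},0}\ \#_j\ \cdots\ \#_j\ D_{b,i_1,\dots,i_{j-1},q-1}.$$
Take the dictionary $\#_0D_1\cdots\#_0D_k$, with $\tau=c_0$ and
$$\operatorname{code}(a)=c_d^{\,i_d}\,\square^{\,q-i_d}\cdots c_1^{\,i_1}\,\square^{\,q-i_1}.$$
For large $w$ we have $\rho=1+dq+k\le2^k$ and
$$|u|\le k2^{d+k}(W\rho+2)+W\rho\le8^kW.$$

Again the derivation is forced. The suffix $c_0^b$ skips to the start of $D_b$. For $j=1,\dots,d$, the letters $c_j^{\,i_j}$ then skip to the start of $D_{b,i_1,\dots,i_j}$, because the words separated by $\#_j$ do not themselves contain $\#_j$.

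By (4.1), the language hosts filters. Since $q=O(w^{\varepsilon/2})$, we have $\rho\log w=O(w^\varepsilon)$. Apply Lemma 4.1. ∎

The unambiguity proofs also give linear-time offline parsers. These work inward from both ends of the word, using a counter to skip subtrees.

The range of lookahead in Theorem 4.3 is close to the limit of the model. With $\Delta\ge n/w$, every language has a cell-probe recognizer of time $O(n)$. It packs the input into words and rereads it every $\Delta$ steps.

## 5 Information Flow in Parse Tables

A lower bound on total cell-probe time cannot separate the mirror language from PEGs. Its verdicts are given by the product of two power series over $\mathbb F_2$, formed from the odd and the even positions. The usual blocking method for online multiplication [7, 3] computes this product with $O(n)$ probes when $w\ge\log n$.

We use a different limitation of PEGs. A tabular parser can copy and follow input positions, but it cannot inspect their values.

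### 5.1 Parse tables

Every PEG can be rewritten as a program with one rule for each nonterminal, of one of the forms
$$A\leftarrow\varepsilon,\qquad A\leftarrow\mathsf f,\qquad A\leftarrow\sigma,\qquad A\leftarrow B[C,D];$$
see [8] and [21, Paper D]. The first form succeeds without consuming input, and the second fails. The third consumes $\sigma$ if it is the next letter, and fails otherwise. The fourth runs $B$. If $B$ succeeds, it continues with $C$ on the remaining input. If $B$ fails, it runs $D$ on the original input.

The language of the program consists of the words on which the start symbol succeeds. Requiring it to consume the whole word gives no further languages, since a PEG can test for the end of the input. We allow programs to diverge.

Fix a program with $m$ nonterminals. Constants in this section may depend on $m$. We recall the right-to-left tabulation of Aho and Ullman [2], numbering letters from the right.

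*Column* $t$ describes the word $\sigma_t\cdots\sigma_1$. Its entry $T_t[A]$ is $\mathsf f$ if $A$ fails on this word, and $\bot$ if $A$ diverges. Otherwise it is the length $p\le t$ of the unconsumed suffix, which we call a *pointer* to column $p$.

Column $0$ is fixed. *Step* $t\ge1$ fills column $t$ by memoized recursion:

- The rules $\varepsilon$ and $\mathsf f$ give $t$ and $\mathsf f$, respectively.
- A terminal rule $\sigma$ gives $t-1$ if $\sigma=\sigma_t$, and $\mathsf f$ otherwise.
- For $B[C,D]$, first evaluate $T_t[B]$. The values $\bot$, $\mathsf f$ and $t$ lead to $\bot$, $T_t[D]$ and $T_t[C]$, respectively. A pointer $p<t$ leads to $T_p[C]$. We call this last access a *lookup at column $p$*.

A recursive request for an entry that is still being evaluated signals divergence and returns $\bot$.

The *outcome* of a lookup is one of "pointer", $\mathsf f$ and $\bot$. We distinguish occurrences of pointers, so that each has a definite origin. The procedure has three properties.

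- **(T1)** Each step makes at most $m$ lookups. A lookup at column $p$ never returns a pointer greater than $p$.
- **(T2)** Every pointer used or stored in step $t$ is the pointer $t$ from an $\varepsilon$-rule, the pointer $t-1$ from a terminal rule, or the result of an earlier lookup in that step.
- **(T3)** The course of step $t$, and whether the start symbol succeeds, depend only on $\sigma_t$ and the outcomes of its lookups.

For (T3), observe that the only test on a pointer is whether it equals $t$. This holds exactly when the pointer comes from an $\varepsilon$-rule of the current step.

### 5.2 The flow bound

Let $\ell\ge1$, $\Lambda=2^\ell$ and $n=2^\Lambda$, and consider the columns $0,\dots,n-1$. A *$j$-block* is an interval $[i2^j,(i+1)2^j)$. A *$j$-pair* $(I,J)$ consists of the lower and upper halves of a $(j+1)$-block.

A lookup *crosses* $(I,J)$ if it is made in a step of $J$ at a column of $I$. Every lookup crosses exactly one pair. If that is a $j$-pair, the lookup has *level* $j$.

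**Definition 6 (Flow rate).** Let $K$ be a language and $\sigma_1,\dots,\sigma_{n-1}$ random letters. Let $Y_t$ indicate whether $\sigma_t\cdots\sigma_1\in K$. The *flow rate* at level $j$ is
$$\theta_j=\frac1n\sum_{j\text{-pairs }(I,J)}H\bigl((Y_t)_{t\in J}\ \big|\ (\sigma_i)_{i\notin I}\bigr),$$
where $H$ is Shannon entropy.

**Theorem 5.1 (Flow bound).** *If $K$ has a PEG, there is a constant $C$ such that, for every $\ell$ and every distribution of the letters,*
$$\sum_{2\ell\le j<\Lambda}\frac{\theta_j}{j}\le C .$$

The difficulty is that one crossing lookup can return a pointer with $\log n$ bits of information. But to convey many bits in this way, the parser must spend many lookups choosing the pointer, and many more finding out where it leads. We show that it cannot do both on all levels.

Fix the letters and a power of two $\lambda$ with $\ell<\lambda\le\Lambda/2$. We treat the levels $\lambda\le j<2\lambda$ together. Call the $2\lambda$-blocks *segments*. Every pair at these levels lies within one segment.

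### 5.3 Far pointers

Fix a segment $B$. The columns before $B$, and the pointers to them, are called *far*. We define a forest $F$. Its nodes are the lookups made in steps of $B$ that are at a far column or return a far pointer. Parents are assigned as follows.

- If $e$ is a lookup at a far column, its parent is the lookup in the same step that returned the pointer used by $e$.
- If $e$ retrieves a far pointer from a column $p\in B$, its parent is the lookup in step $p$ that returned the pointer stored there.

In both cases, $e$ is a root if the pointer instead came directly from a terminal rule. This is exhaustive by (T2). Parents precede their children, and $|F|\le m|B|$ by (T1).

Suppose that $e\in F$ crosses a pair $(I,J)$ within $B$. Let $\operatorname{up}(e)$ be the number of its proper ancestors made in steps of $I$. Let $\operatorname{down}(e)$ be the number of its proper descendants made in steps of $J$. The *weight* of $e$ is
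$$\min\{\operatorname{up}(e),\ \operatorname{down}(e),\ \Lambda\}.$$

**Lemma 5.2 (Merging).** *The total weight, over all pairs within $B$, is at most $m|B|(\ell+1)$.*

*Proof.* Start with isolated nodes and insert the edges of $F$ one at a time. Insert first the edges within a single step, and then the others in increasing order of the level of the child.

Let $e$ cross $(I,J)$. If $e$ is a root, its weight is zero. Otherwise, consider the moment when the edge to its parent is inserted. All edges within $I$ and within $J$ are then present. The two components being merged therefore have at least $\operatorname{up}(e)$ and $\operatorname{down}(e)$ nodes, respectively. So the weight of $e$ is at most the size of the smaller component, and at most $\Lambda$.

If the smaller component has fewer than $\Lambda$ nodes, charge one unit to each of them. The component of a charged node at least doubles, so each node is charged at most $\ell$ times.

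The other merges join two components of size at least $\Lambda$. There are at most $|F|/\Lambda$ of them, because the components that first reach size $\Lambda$ are pairwise disjoint. These merges contribute at most $|F|$. ∎

### 5.4 Encoding the verdicts

Fix a $j$-pair $(I,J)$ in $B$, with $\lambda\le j<2\lambda$. The columns of $B$ before $I$ are called *near*. Define the following quantities:

- $\nu$ is the number of lookups made in steps of $I$ at near columns;
- $\chi$ is the number of lookups that cross $(I,J)$;
- $\kappa$ is the total weight of the crossing lookups that return far pointers.

**Lemma 5.3 (Encoding).** *There is a decoder that recovers $(Y_t)_{t\in J}$ from the letters outside $I$ and a message of $O(1+\nu+j\chi+\kappa)$ bits. For fixed letters outside $I$, the set of possible messages is prefix-free.*

*Proof.* The decoder can compute all columns before $I$. We first give short names to pointers into these columns.

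*Routes.* To every pointer that occurs during $I$ and points before $I$, assign a *route*, which is a word of nonterminals:

- A pointer $\min I-1$ produced by a terminal rule has the empty route.
- If entry $A$ is looked up through a pointer with route $\pi$, a resulting pointer has route $\pi A$.
- A pointer retrieved from a column of $I$ keeps the route it had when it was stored.

By (T2), this covers all cases. The decoder finds the value of a pointer by following its route from column $\min I-1$.

Let $\Pi$ consist of the empty word and the routes of the pointers returned by the $\nu$ lookups at near columns. Pointer values never increase along a route. Hence $\Pi$ is prefix-closed, and $|\Pi|\le\nu+1\le m2^j+1$.

The message begins with the trie of $\Pi$ in preorder, using $m$ bits per node to indicate its children. This takes $O(1+\nu)$ bits. An element of $\Pi$ can then be named with $O(j)$ bits.

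Suppose that a crossing lookup $e$ returns a pointer before $I$. This pointer was stored during $I$, so it has a route. If it points to a near column, the route belongs to $\Pi$. If it is far, the route is a word of $\Pi$ followed by symbols contributed by lookups at far columns. Those lookups were made during $I$ and are ancestors of $e$ in $F$. There are thus at most $\operatorname{up}(e)$ further symbols.

*Simulation.* The decoder simulates the steps of $J$. It represents each pointer in one of three ways: by its value, by the token *inside*, or by the token *opaque*. Pointers into $I$ are always inside, and only far pointers can be opaque. Pointers into $J$ are always known by value, since no lookup before $J$ can return one.

By (T3), it suffices to supply the outcome of every lookup and a representation of every returned pointer. There are three cases.

1. *The lookup uses a known value.* Its column lies before $I$ or in $J$. The decoder reads the entry from the columns it has computed or simulated. No message bits are needed.

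2. *The lookup uses an opaque pointer.* The message gives the outcome in two bits. A returned pointer is again opaque.

3. *The lookup $e$ uses an inside pointer*, so that it crosses $(I,J)$. The message gives a constant-size tag for the outcome and the representation that follows. A returned pointer into $I$ is inside. A pointer to a near column is given by its route, in $O(j)$ bits. For a far pointer we use whichever term attains the weight of $e$:
   - for $\operatorname{up}(e)$, give its route with a terminator, in $O(j+\operatorname{up}(e))$ bits;
   - for $\Lambda$, give its value, in $\Lambda$ bits;
   - for $\operatorname{down}(e)$, declare it opaque.

Every lookup in case 2 is a proper descendant in $F$ of a crossing lookup whose result was declared opaque. Case 2 therefore uses at most $2\kappa$ bits in total. Case 3 uses $O(j\chi+\kappa)$ bits.

The decoder reads the message from left to right and stops by itself after the last step of $J$. The messages are therefore prefix-free. ∎

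*Proof of Theorem 5.1.* Let $M_j$ be the total length of the messages for all $j$-pairs. Entropy is at most the expected length of a prefix-free code, so $n\theta_j\le\mathbb E\,M_j$.

Fix the letters. Let $N_\lambda$ be the number of lookups whose level lies in $[\lambda,2\lambda)$. We sum each term of Lemma 5.3 over all pairs at these levels.

- There are at most $n$ such pairs.
- A lookup counted by $\nu$ leaves the block $I\cup J$ but stays in its segment, so its level lies in $(j,2\lambda)$. For each $j$ it is counted at most once. The terms $\nu$ thus sum to at most $\lambda N_\lambda$.
- The terms $j\chi$ sum to at most $2\lambda N_\lambda$.
- By Lemma 5.2, the terms $\kappa$ sum to at most $mn(\ell+1)$.

Since $j\ge\lambda$, it follows that
$$\sum_{\lambda\le j<2\lambda}\frac{M_j}{j}=O\!\left(N_\lambda+\frac{n\ell}{\lambda}\right).$$

Now sum over the powers of two with $\ell<\lambda\le\Lambda/2$. These cover all levels $2\ell\le j<\Lambda$. We have $\sum N_\lambda\le mn$ by (T1), and $\sum\ell/\lambda\le2$. Hence $\sum_{2\ell\le j<\Lambda}M_j/j=O(n)$ for every choice of letters. Taking expectations completes the proof. ∎

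### 5.5 The mirror language

**Theorem 5.4 (Mirror language).** *No PEG recognizes the language of the mirror grammar.*

*Proof.* Let the letters be independent uniform bits. For even $t$,
$$Y_t=1+\sum_{i=1}^{t/2}\sigma_i\,\sigma_{t+1-i}\pmod 2 .$$
Let $1\le j\le\Lambda-2$ and $s=2^j$. Consider a $j$-pair $(I,J)$ other than the first, so that $\min I\ge2s$.

For even $t\in J$ and $p\in I$, the index $t+1-p$ lies between $2$ and $2s-1$, and hence before $I$. Once the letters outside $I$ are fixed, the $s/2$ verdicts at even $t\in J$ are therefore an affine function of $(\sigma_p)_{p\in I}$. The matrix of this function is $(\sigma_{t+1-p})_{t,p}$.

Fix a nonempty set of rows, with largest index $t^*$. Their sum in column $p$ involves $\sigma_{t^*+1-p}$ once, and otherwise only letters of smaller index. Taking the columns in decreasing order, we see that the rows sum to zero with probability $2^{-s}$. The matrix thus has full row rank with probability at least $1-2^{-s/2}\ge1/2$.

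When it has full row rank, the $s/2$ verdicts are uniform. The pair therefore contributes entropy at least $s/4$. There are at least $n/(4s)$ such pairs, so $\theta_j\ge1/16$. For large $\ell$ this gives
$$\sum_{2\ell\le j<\Lambda}\frac{\theta_j}{j}\ \ge\ \frac1{16}\ln\frac{2^\ell-1}{2\ell}.$$
The right side is unbounded, so by Theorem 5.1 the language has no PEG. ∎

## 6 Discussion

**Online recognition.** Gallaire [10] and Seiferas [22] prove an $\Omega(n^2/\log n)$ lower bound for online context-free recognition on multitape Turing machines. On a RAM, Earley's algorithm [6] is online and takes quadratic time on unambiguous grammars. Dudek and Gawrychowski [5] obtain time $n^3/2^{\Omega(\sqrt{\log n})}$ for general grammars. The offline lower bounds of Lee [16] and of Abboud, Backurs and Vassilevska Williams [1] are conditional.

**Parsing expression grammars.** Loff, Moreira and Reis [17] characterize the reversals of PEG languages by scaffolding automata. Properties (T1)–(T3) express the same view of a parse table. They also show that PEGs admit no pumping lemma. Theorem 5.1 is a criterion of a different kind.

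The closest work to ours is that of Kim and Park [13]. They introduced cell-probe lower bounds to the study of PEGs, by encoding an inner-product problem in a linear language and applying a theorem of Ko [14]. Section 4 borrows the idea of letting a grammar compute a selected inner product. Their stated results do not cover total time, lookahead or unambiguous grammars.

**Cell-probe techniques.** The use of geometrically growing time scales is due to Fredman and Saks [9]. The sets $U_{t,s}$ and the pairs of Section 5 follow the information transfer method of Pătraşcu and Demaine [18]. Clifford and Jalsenius [3] apply that method to online convolution, using ranks of Toeplitz matrices. Clifford, Jalsenius and Sach [4] use intervals of unequal length for bit streams. Describing a batch of probes as one subset is a device of Pătraşcu and Thorup [19]. The moment argument in Section 3 is in the style of Impagliazzo and Kabanets [11], and Lemma 5.2 is the familiar analysis of union by size.

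Larsen [15] and Weinstein and Yu [23] prove $\Omega((\log n/\log\log n)^2)$ bounds for operations of $\Theta(\log n)$ bits. Ko [14] extends such bounds to Boolean answers, including amortized time with small error. Per input bit, Theorem 4.3 has the same strength. Ko's amortized theorem does not charge for the preprocessed data and has no lookahead, although it may be adaptable to the case $\Delta=0$. Our much shorter addresses are what make Theorem 4.4 possible.

Pippenger [20] proves an online lower bound for pointer programs without mutation, assuming that inputs are indivisible atoms. Theorem 5.1 needs no such assumption.

**Limits and future work.** Our time bounds require a verdict for every prefix. They do not apply to offline parsers. Nor do they apply to parsers that only report the first error or emit a prefix of one parse code, as in [21]. In particular, they do not decide whether all unambiguous grammars can be parsed offline in linear time; see Inaba [12]. A large gap also remains between Theorem 4.3 and Earley's quadratic upper bound.

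The proof of Theorem 5.4 depends on parity. We do not know whether the language of $S\to0S0\mid0S1\mid1S0\mid\varepsilon$ has a PEG.

## 7 Conclusions

A linear-time guarantee for streaming recognition cannot be extended to all context-free grammars. This remains true for unambiguous linear grammars, with randomization, and with lookahead $n^{1-\delta}$. Independently, the information carried by a PEG parse table obeys a harmonic bound over time scales. An unambiguous linear grammar with two nonterminals already exceeds that bound.
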